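\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\ur}{\underline{\mathbf R}}

\begin{document}

\title[Theta functions and equations for border rank]{Nontriviality of equations for border rank in $\BC^m\ot\BC^m\ot\BC^m$ via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof that the middle Young flattening of an explicit tensor in $\BC^m\ot\BC^m\ot\BC^m$ is injective. Its maximal minors are therefore nontrivial equations for border rank $2m-2$ when $m$ is odd and $2m-4$ when $m$ is even. These bounds were stated in \cite{L12}, and the odd case was recently proved in \cite{Lov}. The tensor multiplies two theta functions and keeps the even part, and the proof consists of one substitution and one division. I also show that the numerical example proposed in \cite{L12} fails for odd $m\geq 7$.
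\end{abstract}

\maketitle

\section{Results and context}

Let $A,B,C$ be complex vector spaces of dimension $m\geq 3$. Write $\hat\sigma_r\subset A\ot B\ot C$ for the closure of the set of sums of $r$ tensors of the form $a\ot b\ot c$. The {\it border rank} $\ur(T)$ of a tensor $T$ is the least $r$ with $T\in\hat\sigma_r$. To bound it from below, one looks for a polynomial that vanishes on $\hat\sigma_r$ but not at $T$.

Landsberg and Ottaviani \cite{LO} obtained such polynomials from the following {\it Young flattening}, also called a Koszul flattening. Regard $T$ as a bilinear map $B^*\times C^*\to A$ and define
\begin{equation}\label{flat}
T_A^{\wedge p}:\Lambda^pA\ot B^*\to\Lambda^{p+1}A\ot C,\qquad
\omega\ot b\mapsto\bigl(c\mapsto T(b,c)\wedge\omega\bigr).
\end{equation}
This map is linear in $T$, and its rank is $\binom{m-1}p$ when $T=a\ot b\ot c\neq 0$. On $\hat\sigma_r$ its rank is thus at most $r\binom{m-1}p$. From now on let $p=\lfloor\frac{m-1}2\rfloor$. The maximal minors of \eqref{flat} have size $m\binom mp$, so they vanish on $\hat\sigma_r$ whenever
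\begin{equation}\label{range}
r<\frac{m^2}{m-p}=
\begin{cases}
2m-2+\frac1{p+1}&\text{if } m=2p+1,\\[2pt]
2m-4+\frac4{p+2}&\text{if } m=2p+2.
\end{cases}
\end{equation}
The difficulty is to show that they are not identically zero, that is, to find one tensor for which \eqref{flat} is injective.

Index bases of $A,B,C$ by $\BZ/m$ and set
\begin{equation}\label{tensor}
\Theta_m:=\sum_{\alpha,j\in\BZ/m}x_j\,a_\alpha\ot b_{\alpha+j}\ot c_{\alpha-j},
\qquad x_j:=\sum_{\substack{k\in\BZ\\ k\equiv j \bmod m}}\frac{3^k}{2^{k^2}}.
\end{equation}
For example, as a space of matrices,
\[
\Theta_3(A^*)=\begin{pmatrix}
x_0a_0&x_1a_2&x_2a_1\\
x_2a_2&x_0a_1&x_1a_0\\
x_1a_1&x_2a_0&x_0a_2
\end{pmatrix}.
\]

\begin{theorem}\label{main}
The map \eqref{flat} is injective for $T=\Theta_m$. Hence its maximal minors are nontrivial equations for $\hat\sigma_r$ for all $r\leq 2m-2$ if $m$ is odd, and for all $r\leq 2m-4$ if $m$ is even.
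\end{theorem}

In particular $\ur(\Theta_m)\geq 2m-1$ for odd $m$ and $\ur(\Theta_m)\geq 2m-3$ for even $m$. The proof also gives tensors with rational entries, see Remark \ref{rational}.

These ranges of $r$ are those of the main theorem of Landsberg's preprint \cite{L12}. The journal version \cite{L15} improves the even case to $r=2m-3$ by first projecting $A$, but for general odd $m$ it reaches only $r=2m-5$. Derksen and Makam \cite{DM} raised this to $2m-4$. Lovitz \cite{Lov} reached $2m-2$, and showed that no linear flattening can go further.

Lovitz's proof is the closest to the one given here. His tensor has $m$ slices of rank two, which record the value and the derivative of a polynomial at $1,\dots,m$. A kernel vector is a family of polynomials indexed by the $p$-subsets of $\{1,\dots,m\}$, and he shows that each has $p+1$ double roots. The values vanish at once by a Vandermonde argument. The derivatives satisfy one equation too few for that argument, which leaves a linear system coupling all the subsets. In the proof below there is no such system. A kernel vector is a single function. One test function shows that it vanishes on a hypersurface, and dividing by the equation of that hypersurface shows that it is zero. No determinant is evaluated, signs play no role, and the same test function handles even $m$. Only basic facts about holomorphic functions of one variable are used.

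Several ingredients are borrowed. Isolating one term of the kernel equation is the Vandermonde argument of \cite[\S3]{Lov} in functional form. The tensor is modeled on polynomial multiplication, which is used in \cite{LO,L15}, and its slices at points have rank two, as in \cite{Lov}. Treating Koszul classes as sections on a product of copies of a variety goes back to Green \cite{Green}. The passage to the coordinates \eqref{tensor} is the classical product formula for theta functions, see \cite{Mum}, and similar cyclic tensors define the elliptic algebras of Odesskii and Feigin \cite{OF}. I was led to the construction by the fact that a semistable bundle of degree zero on an elliptic curve has no sections after a general twist, which follows from \cite{At}. None of these results is needed in the proof.

\smallskip

Theorem \ref{main} differs from the statement in \cite{L12} in one respect, the choice of explicit tensor. There it is a banded tensor $T_m(\lambda)$ depending on parameters $\lambda_{i,u}$, and numerical values are proposed for them. With those values the assertion is false:

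\begin{proposition}\label{fails}
Let $m\geq 7$ be odd and let $\lambda_{i,u}=2^{2^{i+u}}+2^u$, as in \cite{L12}. Then \eqref{flat} is not injective for $T=T_m(\lambda)$.
\end{proposition}

I do not determine whether other values of $\lambda$ work for every odd $m$. Proposition \ref{fails} is not used in the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

\subsection*{The tensor}
Fix nonzero complex numbers $q,\mu$ such that $|q|<1$ and no positive power of $\mu$ lies in $q^\BZ$. For $d\geq1$ and $\nu\neq0$, let $V_d(\nu)$ be the space of holomorphic functions on $\BC\setminus0$ satisfying
\[
f(qz)=\nu z^{-d}f(z).
\]
For the Laurent coefficients this says $f_{n+d}=q^nf_n/\nu$. Any values of $f_0,\dots,f_{d-1}$ give a convergent series, because the recursion makes $\log|f_n|$ decrease quadratically in $|n|$. Thus $\dim V_d(\nu)=d$. Note that $V_d(\nu)V_e(\nu')\subset V_{d+e}(\nu\nu')$. Jacobi's function
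\[
\theta(z):=\prod_{n\geq0}(1-q^nz)(1-q^{n+1}/z)
\]
has simple zeros at the points of $q^\BZ$ and no others, and $\theta(qz)=-z^{-1}\theta(z)$. Hence $\theta(z/a)\in V_1(-a)$ for all $a\neq 0$.

Take $B^*=V_m(\mu)$ and $C^*=V_m(1)$, and let $A$ be the space of even functions in $V_{2m}(\mu)$. All three have dimension $m$. Let $T(b,c)$ be the even part of $bc$:
\begin{equation}\label{even}
T(b,c)(z):=\tfrac12\bigl(b(z)c(z)+b(-z)c(-z)\bigr).
\end{equation}
I will show that $T_A^{\wedge p}$ is injective, and then that $\Theta_m$ is a special case of $T$.

\subsection*{Injectivity}
An element of $\Lambda^pA\ot B^*$ is a holomorphic function $F(t)=F(t_0;t_1,\dots,t_p)$ that belongs to $B^*$ in the variable $t_0$, belongs to $A$ in each other variable, and is alternating in $t_1,\dots,t_p$. Suppose $F$ is in the kernel. Writing out the wedge product in \eqref{flat} gives, for all $t$ and all $c\in C^*$,
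\begin{equation}\label{kernel}
\sum_{i=0}^p\ \sum_{z=\pm t_i}(-1)^i\,c(z)\,F(z;t_0,\dots,\widehat{t_i},\dots,t_p)=0.
\end{equation}
So $F(t)=0$ as soon as some $c\in C^*$ vanishes at $-t_0,\pm t_1,\dots,\pm t_p$ but not at $t_0$.

Call $t$ {\it general} if $t_0/t_i\notin\pm q^\BZ$ for $1\leq i\leq p$. Such $t$ are dense, and they remain general when all coordinates are multiplied by the same scalar. For general $t$, the function
\[
g(z):=\theta(-z/t_0)\prod_{i=1}^p\theta(z/t_i)\,\theta(-z/t_i)
\]
vanishes at $-t_0,\pm t_1,\dots,\pm t_p$ but not at $t_0$. It belongs to $V_{2p+1}(s)$, where
\[
s=s(t):=(-1)^p\,t_0t_1^2\cdots t_p^2.
\]

If $m=2p+2$, then $c(z)=g(z)\theta(-sz)$ lies in $C^*$. Thus $F(t)=0$ for all general $t$ with $-st_0\notin q^\BZ$, and $F=0$ by continuity.

Now let $m=2p+1$. If $s=q^k$, then $c(z)=z^{-k}g(z)$ lies in $C^*$. Thus
\begin{equation}\label{zeros}
F(t)=0\quad\text{whenever $t$ is general and } s(t)\in q^\BZ.
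\end{equation}
Fix any general $t$. Since $s(wt)=w^ms(t)$, the denominator of
\[
h(w):=\frac{F(wt)}{\theta(s(wt))}
\]
has only simple zeros, and by \eqref{zeros} the numerator vanishes at each of them. So $h$ is holomorphic on $\BC\setminus0$. The functional equations of $B^*$, $A$ and $\theta$ give, at every point $t$,
\[
F(qt)=\pm\mu^{p+1}s(t)^{-m}F(t),\qquad
\theta(s(qt))=-q^{-mp}s(t)^{-m}\theta(s(t)),
\]
where the sign depends only on $p$. Dividing, $h(qw)=\kappa h(w)$ with $\kappa=\pm\mu^{p+1}q^{mp}$. The Laurent coefficients of $h$ therefore satisfy $(q^n-\kappa)h_n=0$. By the choice of $\mu$ we have $\kappa\notin q^\BZ$, so $h=0$. Hence $F(t)=0$, and again $F=0$ by continuity.

\subsection*{Coordinates}
Take $q=2^{-m}$ and $\mu=3^{-m}$. By the recursion for Laurent coefficients, $A$, $B^*$ and $C^*$ have the bases
\[
a_\alpha=\sum_{n\equiv\alpha}\frac{3^nz^{2n}}{2^{n(n-m)}},\qquad
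b^\alpha=\sum_{n\equiv\alpha}\frac{3^nz^n}{2^{n(n-m)/2}},\qquad
c^\alpha=\sum_{n\equiv\alpha}\frac{z^n}{2^{n(n-m)/2}},
\]
where $\alpha\in\BZ/m$. Two integers with even sum can be written uniquely as $n+k$ and $n-k$. The term of degree $n+k$ in a series $b^\beta$, times the term of degree $n-k$ in a series $c^\gamma$, equals
\[
\frac{3^k}{2^{k^2}}\cdot\frac{3^nz^{2n}}{2^{n(n-m)}}.
\]
Hence $T(b^\beta,c^\gamma)=\sum x_ja_\alpha$, summed over the $\alpha,j\in\BZ/m$ with $\alpha+j=\beta$ and $\alpha-j=\gamma$. This says $T=\Theta_m$, and with \eqref{range} the theorem follows. \qed

\begin{remark}
The odd case has a simple meaning on the elliptic curve $(\BC\setminus0)/q^\BZ$. The function $w\mapsto F(wt)$ is a section of a line bundle of degree $m^2$, and \eqref{zeros} supplies exactly $m^2$ zeros. Their sum in the group law is not the one required by Abel's theorem.
\end{remark}

\begin{remark}\label{rational}
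For suitable $q$ and $\mu$, the tensor \eqref{even} is defined over $\BQ$. Let $E$ be the curve $y^2=x^3-2x$, with origin $O$, and let $\tau$ be translation by the point $\eta=(0,0)$ of order two. The point $P=(-1,1)$ has infinite order, since $x(2P)=9/4$ and rational torsion points are integral by the Nagell--Lutz theorem. Write $L(D)$ for the Riemann--Roch space of a divisor $D$, and set $D_1=(m-1)O+P$ and $D_2=m\eta+O-P$. The map
\[
L(D_1)\times L(D_2)\to L(mO+m\eta)^\tau,\qquad (b,c)\mapsto\tfrac12\bigl(bc+(bc)\circ\tau\bigr),
\]
is defined over $\BQ$, so it has rational entries in rational bases.

To compare it with \eqref{even}, identify $E(\BC)$ with $(\BC\setminus0)/q^\BZ$ so that $\eta$ is the class of $-1$, and let $u$ represent $P$. Multiplication by $\theta(z)^{m-1}\theta(z/u)$ and by $\theta(-z)^m\theta(z)/\theta(z/u)$ identifies $L(D_1)$ and $L(D_2)$ with $V_m((-1)^mu)$ and $V_m(1/u)$ respectively. The product of these two multipliers is even. After replacing $z$ by $u^{-1/m}z$, the map becomes \eqref{even} with $\mu=(-1)^mu^2$. This $\mu$ is allowed because $P$ has infinite order.
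\end{remark}

\section{The tensors $T_m(\lambda)$ of \cite{L12}}

Let $m=2p+1$. The tensor in question is $T_m(\lambda)=\sum_{j=-p}^pa_j\ot X_j$, where the $m\times m$ matrices $X_j$ act on the standard basis by
\[
X_je_u=e_{u-j}\quad(0\leq j\leq p),\qquad
X_{-i}e_u=\lambda_{i,u}e_{u+i}\quad(1\leq i\leq p),
\]
and $e_u=0$ for $u\notin\{1,\dots,m\}$. Here I follow the worked examples of \cite[\S2]{L12}. The limits of summation printed in its formula (2.1) would make $X_{-p}$ zero.

\begin{proof}[Proof of Proposition \ref{fails}]
The map \eqref{flat} is square, and exchanging $B$ and $C$ replaces it by its transpose, up to sign. So it suffices to find a nonzero vector in $\Lambda^pA\ot\BC^m$ killed by $d_++d_-$, where
\[
d_+=\sum_{j\geq0}(a_j\wedge\cdot)\ot X_j,\qquad d_-=\sum_{j<0}(a_j\wedge\cdot)\ot X_j.
\]
Let $\Omega=a_{-1}\wedge\dots\wedge a_{-p}$. Let $\Omega_i$ be the same product with $a_{-i}$ omitted, signed so that $a_{-i}\wedge\Omega_i=\Omega$. Since $p\geq3$, we may put $(y_1,y_2,y_3)=(1,-3,2)$ and
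\[
v:=d_+\Bigl(\sum_{i=1}^3y_i\,\Omega_i\ot e_{m-i}\Bigr)
=\sum_{j=0}^p\sum_{i=1}^3y_i\,a_j\wedge\Omega_i\ot e_{m-i-j}\neq0.
\]
The matrices $X_0,\dots,X_p$ commute, so $d_+^2=0$ and $d_+v=0$. Also
\[
d_-v=-\sum_{j=0}^p\Bigl(\sum_{i=1}^3y_i\lambda_{i,m-i-j}\Bigr)a_j\wedge\Omega\ot e_{m-j}.
\]
Each inner sum is zero, because $\lambda_{i,m-i-j}=2^{2^{m-j}}+2^{m-j}2^{-i}$ and $\sum y_i=\sum y_i2^{-i}=0$.
\end{proof}

\end{document}
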